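\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\w}{\wedge}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Torsion free $S^1$-quotients of $Spin(7)$-manifolds]{A short proof of rigidity for torsion free $S^1$-quotients of $Spin(7)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a circle act freely on a $Spin(7)$-manifold $N^8$, preserving the $4$-form, with orbits of non-constant length. A theorem of Fowdar says that if the $G_2$-structure on the quotient is torsion free, then $N$ is a Calabi-Yau $4$-fold given by the Calabi ansatz over a Calabi-Yau $3$-fold. We derive this from three linear equations and Cartan's formula, without torsion forms or decompositions into irreducible modules. By differentiating the generator of the action twice we also show that the holonomy group of $N$ is always equal to $SU(4)$.
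\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bryant \cite{Bryant87} and Bryant and Salamon \cite{BS}, symmetry has been the main source of explicit metrics with holonomy $G_2$ and $Spin(7)$. A circle symmetry links the two geometries, because the orbit space $M^7$ of an invariant $Spin(7)$-structure on $N^8$ carries a $G_2$-structure. The reduced equations appear in the physics literature \cite{CGLP,KMPT}, and Foscolo used them to construct complete $Spin(7)$ metrics \cite{Foscolo}. In \cite[Theorem 3.6]{Fowdar}, Fowdar determined when both structures are torsion free: $M$ splits as a Calabi-Yau $3$-fold times an interval, $N$ is given by Calabi's ansatz \cite{Calabi}, and every Calabi-Yau $3$-fold with integral K\"ahler class arises in this way, from an irreducible $N$. Our aim is to give a simpler proof of this theorem.

The argument in \cite{Fowdar} first compares the Hodge stars of $M$ and $N$, and then computes all the torsion forms of one structure in terms of those of the other. From these it extracts the curvature of the circle bundle, and it obtains a parallel $1$-form from the Bianchi identity and the isomorphism of $G_2$-modules $S^2\cong\Lambda^3_1\oplus\Lambda^3_{27}$. We keep the idea that the Bianchi identity should produce a parallel field, but need none of these steps. Three coefficients of $d\Phi=0$ show that the curvature is the contraction of the $G_2$ form with a gradient. The Bianchi identity then says that this gradient is a Killing field, and a Killing gradient is parallel. The device of reading a Bianchi identity as a symmetry, through Cartan's formula, is taken from Apostolov and Salamon \cite[Proposition 1]{AS}, who used it for K\"ahler quotients of $G_2$-manifolds; see also \cite[\S3.2]{Fowdar2}.

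Irreducibility is asserted in \cite{Fowdar} and checked there by computer when the $3$-fold is a flat torus. For left-invariant data Freibert \cite{Freibert} obtains holonomy $SU(4)$ by bounding the dimension of the holonomy group and then excluding $Sp(2)$. For general Calabi-Yau data the inclusion in $SU(4)$ is recorded in \cite[Theorem D]{LSS}. We prove equality for every $3$-fold, using the classical relation between Killing fields and curvature, cf.\ Kostant \cite{Kostant}.

In section 2 we fix conventions and prove the one algebraic lemma that we need.

In section 3 we describe the quotient and prove the main result, Theorem \ref{main}. The key step is Proposition \ref{key}. Our statement makes explicit the case of orbits of constant length and the condition for the splitting to be global; Remark \ref{sharp} shows that neither can be left out. A final subsection, which the main theorem does not use, gives a short derivation of the general torsion relations of \cite[Proposition 3.2]{Fowdar}.

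\section{Preliminaries}

We write $e^{ij}=e^i\w e^j$ and so on, and we take $S^1=\R/\mathbb{Z}$. A $G_2$-structure on $M^7$ is a $3$-form $\vp$ for which each point has an \emph{adapted} coframe $e^1,\dots,e^7$, in which $\vp$ and its Hodge dual $\psi=*_\vp\vp$ are
\begin{equation}\label{model}
\begin{split}
\vp&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi&=e^{2345}+e^{2367}+e^{4567}-e^{1247}-e^{1256}-e^{1346}+e^{1357}.
\end{split}
\end{equation}
The metric $g_\vp$ is the one making adapted coframes orthonormal. In particular a vector field preserving $\vp$ is Killing. The structure is torsion free, or has holonomy contained in $G_2$, if $\nabla\vp=0$. Setting
\begin{equation}\label{su3}
\om=e^{23}+e^{45}+e^{67},\qquad \Om=\Om^++i\Om^-=(e^2+ie^3)\w(e^4+ie^5)\w(e^6+ie^7),
\end{equation}
we have $\om\w\Om=0$ and
\begin{equation}\label{split}
\vp=e^1\w\om+\Om^+,\qquad \psi=\tfrac12\om^2-e^1\w\Om^-.
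\end{equation}

A $Spin(7)$-structure on $N^8$ is a $4$-form which in an adapted coframe $E^0,\dots,E^7$ reads $\Phi=E^0\w\vp(E)+\psi(E)$, where $\vp(E)$ and $\psi(E)$ denote (\ref{model}) with $E^i$ in place of $e^i$. These coframes are orthonormal for the metric $g_\Phi$. The structure is torsion free if $\Phi$ is parallel, and then $d\Phi=0$.

An $SU(n)$-structure on a $2n$-manifold is a pair of forms given pointwise by $\frac i2\sum\theta^j\w\bar\theta^j$ and $\theta^1\w\dots\w\theta^n$ for a complex coframe $\theta^j$. Its metric is $\sum|\theta^j|^2$. We call it Calabi-Yau (CY) if both forms are closed; neither compactness nor completeness is required.

We shall use the following textbook facts, cf.\ \cite{Bryant87,Bryant06,Joyce,Kostant}.
\begin{enumerate}
\item[(A)] $Spin(7)$ is transitive on unit vectors in $\R^8$, and $G_2$ is transitive on orthonormal pairs in $\R^7$.
\item[(B)] The two forms of a CY structure are parallel, so its holonomy lies in $SU(n)$.
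\item[(C)] The curvature endomorphisms $R(Y,W)=[\nabla_Y,\nabla_W]-\nabla_{[Y,W]}$ of a metric $g$ lie in its holonomy algebra. If $X$ is Killing and $A=\nabla X$, then $dX^\flat=2g(A\,\cdot,\cdot)$ and $\nabla_YA=R(Y,X)$.
\end{enumerate}

The next lemma is a well-known piece of linear algebra, cf.\ \cite[\S4.1]{CGLP}.

\begin{Lemma}\label{linear}
If a $2$-form $\beta$ and a vector $v$ satisfy $\beta\w\vp=2v^\flat\w\psi$, then $\beta=\iota_v\vp$.
\end{Lemma}

\begin{proof}
In an adapted frame, the coefficients of $e^{12345}$, $e^{12367}$ and $e^{14567}$ give
\[\beta_{23}+\beta_{45}=\beta_{23}+\beta_{67}=\beta_{45}+\beta_{67}=2v_1 .\]
Hence $\beta(e_2,e_3)=v_1=\vp(v,e_2,e_3)$. By (A), every orthonormal pair is $(e_2,e_3)$ for some adapted frame.
\end{proof}

\section{The quotient construction}

Let $N^8$ be connected and let $X$ generate a free $S^1$ action preserving a $Spin(7)$-structure $\Phi$. As in \cite{Fowdar} we put
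\[s=\|X\|_\Phi^{-1},\qquad \eta=s^2g_\Phi(X,\cdot),\qquad \vp=\iota_X\Phi .\]
Then $\eta$ is a connection form, and $s$, $\vp$ and $d\eta$ descend to $M^7=N/S^1$. We identify forms on $M$ with their pullbacks. By (A) there is at each point an adapted coframe with $E^0=s^{-1}\eta$, and in it $\vp=s^{-1}\vp(E)$. So $\vp$ is a $G_2$-structure with adapted coframe $e^i=s^{-1/3}E^i$, and
\begin{equation}\label{basic}
\Phi=\eta\w\vp+s^{4/3}\psi,\qquad g_\Phi=s^{-2}\eta^2+s^{2/3}g_\vp .
\end{equation}

\subsection{The torsion free quotient}

Let $t=\frac12s^{4/3}$, and let $V$ be its gradient with respect to $g_\vp$.

\begin{Prop}\label{key}
If $\Phi$ and $\vp$ are torsion free, then $d\eta=-\iota_V\vp$ and $V$ is parallel.
\end{Prop}

\begin{proof}
As $\Phi$, $\vp$ and $\psi$ are closed, (\ref{basic}) gives $d\eta\w\vp+2\,dt\w\psi=0$. By Lemma \ref{linear}, $d\eta=-\iota_V\vp$. Cartan's formula now yields
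\[\mathcal{L}_V\vp=d\,\iota_V\vp=-dd\eta=0 .\]
Thus $V$ is Killing and $\nabla V$ is skew-symmetric. It is also symmetric, being a Hessian, so it vanishes.
\end{proof}

All that remains is to write the structures in terms of $V$ and to identify the holonomy.

\begin{Th}[cf.\ {\cite[Theorem 3.6]{Fowdar}}]\label{main}
Suppose that $\Phi$ and its quotient $\vp$ are torsion free. If $s$ is constant, then $d\eta=0$ and $N$ is locally the Riemannian product of $M$ and a circle. Otherwise the following hold, after multiplying $\Phi$ by a positive constant.
\begin{enumerate}
\item $M$ is locally the Riemannian product of a CY $3$-fold $(Z^6,h,\om,\Om)$ and an interval in $\R^+$ with coordinate $s$. The tensors $h,\om,\Om$ are defined on all of $M$, and
\begin{equation}\label{product}
d\eta=-\om,\qquad \vp=\tfrac23s^{1/3}ds\w\om+\Om^+,\qquad *_\vp\vp=\tfrac12\om^2-\tfrac23s^{1/3}ds\w\Om^- .
\end{equation}
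The splitting is global, $M=Z\times s(M)$, exactly when $s$ maps every maximal flow line of $V$ onto $s(M)$. If the sets $\{s\geq\varepsilon\}\subset M$ are complete for all $\varepsilon>0$, then $M=Z\times\R^+$.
\item $N$ is a CY $4$-fold, with $\Phi=\frac12\hat\om^2+\mathrm{Re}\,\hat\Om$ and $g_\Phi=\hat h$, where
\begin{equation}\label{su4}
\begin{split}
\hat\om&=s^{2/3}\om+\eta\w d(s^{2/3}),\\
\hat\Om&=\Om\w\big(-\eta-\tfrac{2i}{3}s^{5/3}ds\big),\\
\hat h&=s^{2/3}h+s^{-2}\eta^2+\big(\tfrac23s^{2/3}ds\big)^2 .
\end{split}
\end{equation}
\item The holonomy group of $\hat h$ is equal to $SU(4)$. In particular $N$ is irreducible.
\end{enumerate}
Conversely, let $(Z^6,h,\om,\Om)$ be a connected CY $3$-fold with $[\om]$ integral, and let $Q\to Z$ be a circle bundle with a connection $\eta$ such that $d\eta=-\om$. Then (\ref{su4}) is a CY structure with holonomy $SU(4)$ on $Q\times\R^+$, and the quotient of its $Spin(7)$-structure is the torsion free $G_2$-structure (\ref{product}) on $Z\times\R^+$.
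\end{Th}

\begin{proof}
If $s$ is constant then $V=0$, so $d\eta=0$ and (\ref{basic}) is a local product. Otherwise $|V|$ is a non-zero constant, by Proposition \ref{key}. Replacing $\Phi$ by $\lambda^4\Phi$ multiplies $t$ by $\lambda^{-4/3}$ and $g_\vp$ by $\lambda^{8/3}$, hence $|V|$ by $\lambda^{-8/3}$. So we may assume that $|V|=1$.

\smallskip
(1) The tensors
\[\om=\iota_V\vp,\qquad \Om^+=\vp-dt\w\om,\qquad \Om^-=-\iota_V\psi,\qquad h=g_\vp-dt^2\]
are parallel, because $V$ and $\vp$ are. In an adapted coframe with $e^1=dt$ the forms are those of (\ref{su3}), so they restrict to a CY structure on any level set $Z$ of $t$. Since $dt=\frac23s^{1/3}ds$, Proposition \ref{key} and (\ref{split}) give (\ref{product}).

The flow of the parallel field $V$ preserves these tensors, so it identifies $M$ locally with the product of $Z$ and an interval. As $Vt=1$, a flow line meets each level set at most once. The identification is therefore global exactly when every flow line meets every level set. If the sets $\{s\ge\varepsilon\}$ are complete, a flow line, having unit speed, can be continued as long as $t$ stays in a compact subset of $\R^+$. It then runs through all $t>0$.

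\smallskip
(2) Put $u=s^{2/3}$, so that $dt=u\,du$. The tensors (\ref{su4}) become
\[\hat\om=u\,\om+\eta\w du,\qquad \hat\Om=(\eta+iu^3du)\w\Om,\qquad \hat h=u^{-3}\eta^2+u\,(dt^2+h).\]
They are the $SU(4)$-structure and metric of the complex coframe
\[\theta^0=u^{-3/2}\eta+iu^{3/2}du,\qquad \theta^j=u^{1/2}(e^{2j}+ie^{2j+1}),\quad j=1,2,3 .\]
From $d\eta=-\om$ we get $\hat\om=-d(u\eta)$ and $d\hat\Om=-\om\w\Om=0$, so the structure is CY. By (\ref{basic}) we have $\hat h=g_\Phi$ and
\[\tfrac12\hat\om^2+\mathrm{Re}\,\hat\Om=\eta\w(dt\w\om+\Om^+)+u^2\big(\tfrac12\om^2-dt\w\Om^-\big)=\Phi .\]

\smallskip
(3) By (B) the holonomy group lies in $SU(4)$. Let $J$ be the parallel complex structure, with $\hat\om=\hat h(J\cdot,\cdot)$, and let $P$ be the orthogonal projection onto $L=\langle X,JX\rangle$. Then $L^\perp=\ker\theta^0$ and $\eta\w du=\hat h(JP\cdot,\cdot)$. Since
\[dX^\flat=d(u^{-3}\eta)=u^{-4}(4\,\eta\w du-\hat\om),\]
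fact (C) gives $A=\nabla X=\frac12u^{-4}J(4P-1)$. For $Y\in L^\perp$ we have $du(Y)=0$, and so
\[R(Y,X)=\nabla_YA=2u^{-4}J\,\nabla_YP .\]
Differentiating $P^2=P$ shows that $\nabla_YP$ maps $L$ into $L^\perp$ and $L^\perp$ into $L$. Differentiating $PX=X$ gives $(\nabla_YP)X=(1-P)AY=-\frac12u^{-4}JY$. Hence $R(Y,X)$ lies in the space $\mathfrak m\subset\mathfrak{su}(4)$ of off-diagonal matrices for $L\oplus L^\perp$, and
\begin{equation}\label{jacobi}
R(Y,X)X=u^{-8}\,Y\qquad (Y\in L^\perp).
\end{equation}
An element of $\mathfrak m$ is determined by its value on $X$, so the $R(Y,X)$ fill out $\mathfrak m$. Finally $\mathfrak m$ generates $\mathfrak{su}(4)$: its complexification is spanned by the elementary matrices $\epsilon_{0j},\epsilon_{j0}$ with $1\le j\le3$, and $[\epsilon_{j0},\epsilon_{0k}]=\epsilon_{jk}-\delta_{jk}\epsilon_{00}$. Thus the holonomy algebra is $\mathfrak{su}(4)$ and the holonomy group is $SU(4)$.

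\smallskip
For the converse, the computations in (2) and (3) used only that $(\om,\Om)$ is CY and that $d\eta=-\om$. They therefore apply to $Q\times\R^+$, and show that $\Phi=\frac12\hat\om^2+\mathrm{Re}\,\hat\Om$ is an invariant, parallel $Spin(7)$-structure with holonomy $SU(4)$. The last display in (2) shows that $\iota_X\Phi=dt\w\om+\Om^+$, which is parallel for the product metric $dt^2+h$.
\end{proof}

\begin{Rem}\label{sharp}\
\begin{enumerate}
\item In \cite[Theorem 3.6]{Fowdar} the conclusion is written $M=Z\times\R^+$, without provisos. It has to be read as above. The product of a circle with a manifold of holonomy $G_2$ shows that constant $s$ is a real exception, as is noted in \cite[Remark 3.5]{Fowdar}. Deleting one orbit from $Q\times\R^+$ preserves the hypotheses and destroys the global splitting. Nor can one ask for $M$ to be complete, since the positive function $t$ would then reach $0$ along a flow line of $-V$.
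\item It is enough to assume that the \emph{metric} $g_\vp$ has holonomy in some copy of $G_2$. Indeed $g_\vp$ is then Ricci-flat and $d\vp=-\iota_Xd\Phi=0$, and a closed $G_2$-structure with zero scalar curvature is torsion free \cite[\S4.6]{Bryant06}.
\end{enumerate}
\end{Rem}

\noindent\textbf{Example.} Take for $Z$ a flat torus with $[\om]$ integral, and put $s=r^3$. Then
\[\hat h=r^2g_{\mathbb{T}^6}+r^{-6}\eta^2+4r^8dr^2 .\]
This is the metric whose holonomy is computed with \textsc{Maple} in \cite[\S3.1]{Fowdar}. By (\ref{jacobi}), every plane spanned by $X$ and a non-zero vector of $L^\perp$ has sectional curvature $r^{-10}$. The value would be the same for any other $Z$, which explains why the holonomy of $N$ does not depend on that of the $3$-fold.

\subsection{The quotient with torsion}

We now drop all assumptions on the torsion. Here, and only here, we need the decomposition of forms into $G_2$-modules; subscripts denote their dimensions. By \cite[Proposition 1]{Bryant06},
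\[d\vp=\tau_0\psi+3\tau_1\w\vp+*_\vp\tau_3,\qquad d\psi=4\tau_1\w\psi+\tau_2\w\vp,\]
with $\tau_0$ a function, $\tau_1$ a $1$-form, $\tau_2\in\Om^2_{14}$ and $\tau_3\in\Om^3_{27}$. In the notation of \cite{Fowdar}, the torsion of $\Phi$ is
\[d\Phi=(f\eta+T^1_7)\w\Phi+T^5_{48},\qquad T^5_{48}=T^5_7+T^5_{14}+\eta\w(T^4_7+T^4_{27}),\]
where $T^5_{48}$ is orthogonal to $\Lambda^1\w\Phi$, and $f$ and the other components are basic. Define a $1$-form $b$ on $M$ by $(d\eta)^2_7=\frac12\iota_{b^\sharp}\vp$. Taking $e^1$ along $b$ in (\ref{split}) gives $(d\eta)^2_7\w\vp=b\w\psi$ and $*_\vp((d\eta)^2_7\w\psi)=\frac32b$.

\begin{Prop}\label{torsion}
Put $w=s^{4/3}$ and $c=b+dw+w\tau_1$. Then
\begin{align*}
f&=-w^{-1}\tau_0, & T^1_7&=3\tau_1+\tfrac{3}{7w}\,c, & T^5_{14}&=\big((d\eta)^2_{14}+w\tau_2\big)\w\vp,\\
T^4_{27}&=-*_\vp\tau_3, & T^4_7&=\tfrac{3}{7w}\,c\w\vp, & T^5_7&=\tfrac47\,c\w\psi .
\end{align*}
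\end{Prop}

\begin{proof}
Differentiating (\ref{basic}) and regrouping,
\[d\Phi=(3\tau_1-w^{-1}\tau_0\eta)\w\Phi+c\w\psi-\eta\w*_\vp\tau_3+\big((d\eta)^2_{14}+w\tau_2\big)\w\vp .\]
The last two terms are orthogonal to $\Lambda^1\w\Phi$, whose $G_2$-components have dimensions $1$ and $7$. It remains to split
\[c\w\psi=\tfrac{3}{7w}\,c\w\Phi+\Big(\tfrac47\,c\w\psi+\tfrac{3}{7w}\,\eta\w c\w\vp\Big).\]
For a basic $1$-form $\alpha$, the two summands of $\alpha\w\Phi=-\eta\w\alpha\w\vp+w\,\alpha\w\psi$ are orthogonal, with squared norms $4\|\alpha\|_\Phi^2$ and $3\|\alpha\|_\Phi^2$ by (\ref{model}). So the bracket is orthogonal to $\alpha\w\Phi$, since $\frac47\cdot3-\frac37\cdot4=0$. It is also orthogonal to $\eta\w\Phi=w\,\eta\w\psi$, and the formulae follow.
\end{proof}

These are items (1)--(5) of \cite[Proposition 3.2]{Fowdar}, and eliminating $\tau_1$ or $c$ gives the two further identities stated there. The isomorphism $\Lambda^5_7\to\Lambda^4_7$ of item (6) sends $c\w\psi$ to $3c\w\vp$. It therefore sends $T^5_7$ to $4s^{4/3}T^4_7$, which corrects the factor printed in the arXiv version.

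\begin{thebibliography}{99}

\bibitem{AS} V.~Apostolov and S.~Salamon, \emph{K\"ahler reduction of metrics with holonomy $G_2$}, Comm. Math. Phys. 246 (2004), 43--61.

\bibitem{Bryant87} R.~L.~Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. 126 (1987), 525--576.

\bibitem{Bryant06} R.~L.~Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{BS} R.~L.~Bryant and S.~Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.

\bibitem{Calabi} E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 269--294.

\bibitem{CGLP} M.~Cveti\v{c}, G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, \emph{Almost special holonomy in type IIA \& M theory}, arXiv:hep-th/0203060.

\bibitem{Foscolo} L.~Foscolo, \emph{Complete non-compact $Spin(7)$-manifolds from self-dual Einstein $4$-orbifolds}, arXiv:1901.04074.

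\bibitem{Fowdar} U.~Fowdar, \emph{$S^1$-quotient of $Spin(7)$-structures}, arXiv:1909.03962.

\bibitem{Fowdar2} U.~Fowdar, \emph{$Spin(7)$ metrics from K\"ahler geometry}, arXiv:2002.03449.

\bibitem{Freibert} M.~Freibert, \emph{$SU(4)$-holonomy via the left-invariant hypo and Hitchin flow}, arXiv:1612.06736.

\bibitem{Joyce} D.~D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{KMPT} P.~Kaste, R.~Minasian, M.~Petrini and A.~Tomasiello, \emph{Kaluza-Klein bundles and manifolds of exceptional holonomy}, arXiv:hep-th/0206213.

\bibitem{Kostant} B.~Kostant, \emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. 80 (1955), 528--542.

\bibitem{LSS} J.~D.~Lotay, H.~N.~S\'a Earp and J.~Saavedra, \emph{Flows of $G_2$-structures on contact Calabi-Yau $7$-manifolds}, arXiv:2111.01841.

\end{thebibliography}

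\end{document}
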